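# Genus two mutation and the rank of knot Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single genus two mutation of a knot in $S^3$ can change the total dimension of its knot Floer homology by an arbitrarily large amount. This disproves a conjecture of Moore and Starkston. The proof compares mutation with conjugation of part of a sutured manifold, and uses a doubling construction to make the comparison visible in the homology of a knot.

## 1. Introduction

Knot Floer homology, due to Ozsváth and Szabó [OS2] and Rasmussen [Ra], assigns to a knot $K\subset S^3$ a bigraded vector space $\widehat{HFK}(K)$ over $\mathbb F=\mathbb Z/2$. Conway mutation can change the bigraded group [OS3]. Zibrowius [Zi] proved that it preserves the $\delta$-graded group, and hence the total dimension.

Conway mutation is a special case of a more general operation [Ru, DGST]. Suppose that $K$ lies in a possibly knotted genus two handlebody $H\subset S^3$. The hyperelliptic involution of $\partial H$ extends over $H$, and the image $K^\tau$ of $K$ is called a *genus two mutant* of $K$. Moore and Starkston [MS] found genus two mutants with different $\delta$-graded groups. The total dimensions agreed in all of their examples, and they conjectured that this is always so.

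The analogous question has been studied for closed manifolds cut along separating surfaces. Clarkson [Cl] showed that, in genus at least two, every nontrivial mapping class other than the genus two hyperelliptic involution can change $\dim\widehat{HF}$. Hanselman, Rasmussen and Watson [HRW2] proved invariance under genus one mutation, and Baldwin and Sivek [BS] conjectured invariance in genus two.

In this paper we disprove the conjecture of Moore and Starkston.

**Theorem 1.1.** *For every $m$ there are knots $K,K^\tau\subset S^3$, related by a single genus two mutation, such that*
$$\dim\widehat{HFK}(K)-\dim\widehat{HFK}(K^\tau)>m.$$

The knots come from a general transfer principle. For a knot $K$ in a closed oriented 3-manifold $Y$, write $\rho(Y,K)$ for the dimension of $\widehat{HFK}(Y,K)$ with generic twisted coefficients, as defined in Section 2.1.

**Theorem 1.2.** *Suppose that a separating torus in $Y$ meets $K$ transversely in two points. Let $(Y^\tau,K^\tau)$ be obtained by regluing along this torus by an elliptic involution which exchanges the two points. Then there are $k\geq1$, $c>0$, and genus two mutants $K_n,K_n^\tau\subset S^3$, indexed by odd $n>0$, such that*
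$$\dim\widehat{HFK}(K_n)=c\,\rho(Y,K)\,n^{2k}+O(n^{2k-1}),$$
$$\dim\widehat{HFK}(K^\tau_n)=c\,\rho(Y^\tau,K^\tau)\,n^{2k}+O(n^{2k-1}).$$

Theorem 1.1 also has a consequence for surgeries.

**Corollary 1.3.** *Genus two mutation can change $\dim\widehat{HF}$ of an integer homology sphere obtained by $+1$-surgery on a knot in $S^3$.*

**Remark 1.4.** The construction involves large twisting parameters and a choice from a finite list of candidates. We do not exhibit a diagram of a counterexample, and we work only in characteristic two.

### 1.1. Conjugation and doubling

Hendricks, Hom, Stoffregen and Zemke [HHSZ] gain control of the conjugation symmetry by passing through a doubled Heegaard diagram, in which a diagram and its conjugate appear together. They also find that a twist in the neck of the double is recorded by a derivative of the differential. Our argument also turns on conjugation and has loose analogues of both ideas, although we use none of the theorems of [HHSZ].

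For a sutured manifold, conjugation amounts to exchanging $R_+$ and $R_-$, and this can be done on each boundary component separately. We construct a manifold with four boundary components on which mutation has the same effect on ranks as conjugating one component. We then show that the alternating sum of the ranks of its sixteen partial conjugates is nonzero.

To recover this sum from knots, we close the manifold up using copies of a double $N\cup-N$. The Floer complex of the result contains all of the partial conjugates. A computation with the derivative of the differential shows that the double weights them unequally. This allows us to express the alternating sum in terms of the numbers $\rho$.

### 1.2. Organization

Section 2 collects the tools we need from sutured Floer homology and immersed curves. Section 3 computes the curves of two building blocks, and Section 4 uses them to evaluate the alternating sum. Section 5 studies the double, and Section 6 carries out the closing construction. The results stated above are proved in Section 7.

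## 2. Preliminaries

### 2.1. Sutured manifolds and local systems

All of our sutured manifolds are strongly balanced, meaning that $\chi(R_+)=\chi(R_-)$ on each boundary component. We view $\widehat{HFK}$ as $SFH$ of the knot exterior with two meridional sutures [J1].

We use the following standard facts.

- An irreducible sutured manifold has $SFH\neq0$ exactly when it is taut [J1, J2].
- The graded Euler characteristic of $SFH(M)$ is the torsion of $(M,R_-)$ [FJR].
- Reversing all sutures preserves dimensions and negates relative $\mathrm{Spin}^c$ gradings [FJR].

Fix an algebraically closed field $\mathbb K\supset\mathbb F$ of infinite transcendence degree. A relative 1-cycle $\omega$ in $M$ with coefficients in $\mathbb K^\times$ defines a twisted complex. It depends only on the *flux* of $\omega$ through closed surfaces, that is, on the intersection pairing $H_2(M)\to\mathbb K^\times$. If we remove a ball into which $\omega$ has flux $x$, the complex is tensored with $\mathbb K\xrightarrow{1+x}\mathbb K$.

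Define
$$\rho(M)=\min_\omega\dim_{\mathbb K} SFH(M;\omega),$$
where $\omega$ ranges over *absolute* cycles. The minimum is attained when $\omega$ is *generic*, meaning that it has algebraically independent coefficients on a generating set of loops. If $H_2(M;\mathbb Q)$ is spanned by boundary components, then $\rho(M)=\dim SFH(M)$.

Write $M_S$ for the decomposition of $M$ along $S$.

**Lemma 2.1.** *Let $S$ be a connected decomposing surface which is nice in the sense of [J3].*

1. *If $S$ is an annulus disjoint from the sutures, then $SFH(M)\cong SFH(M_S)$.*
2. *Suppose that $S$ is disjoint from the sutures with $\chi(S)=-1$, or is a disk meeting them four times. Then $SFH(M)\cong SFH(M_S)\oplus SFH(M_{-S})$, and the summands lie in consecutive gradings with respect to $S$. For several disjoint such surfaces there is one summand for each choice of orientations.*
3. *Adding two parallel sutures along a curve $g\subset R_\pm$ which is homologically essential in $R_\pm$, or parallel to a suture, tensors $SFH$ with a two-dimensional space of Euler characteristic $1-[g]$.*

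*Proof.* By the adjunction inequality of [J3], $SFH(M)$ is supported between the outer gradings for $S$ and $-S$. These coincide in (1) and are consecutive in (2). Now apply [J2, Theorem 1.3].

For (3), split off a collar of $R_\pm$ along a horizontal surface. Up to product pieces, the collar is a solid torus with four longitudinal sutures; see [J3, Section 9]. ∎

The decomposition isomorphisms respect gradings. They identify complexes generator by generator and domain by domain, so they also respect local systems; compare [Ni].

### 2.2. Immersed curves

Suppose that $M$ has, in addition to its sutured boundary, a boundary torus $T$ without sutures. Write $M(r)$ for the filling of slope $r$, and $M[r]$ for $M$ with two sutures of slope $r$ on $T$.

Choose a disk in $T$ carrying one sutured arc. Zarev's theory [Za] then gives a type D structure $\theta(M)$ over the torus algebra of [LOT]. It may be twisted by a cycle that avoids $T$ or ends on the disk. We recall what is known about these structures.

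**(C1)** A type D structure over the torus algebra is equivalent to a collection of immersed curves with local systems, and arcs, in the punctured torus. Morphism spaces are computed by Lagrangian Floer homology, and composition by counting triangles [HRW1, HKK], [KWZ, Section 5].

We write $\langle\cdot,\cdot\rangle$ for the dimension of Floer homology. It is the minimal intersection number, weighted by the dimensions of the local systems. For parallel closed curves one adds twice the dimension of the space of maps between their local systems.

**(C2)** Gluing along $T$ leaves a ball removed, so $\langle\theta(M),\theta(Z)\rangle=2\dim SFH(M\cup Z)$. A solid torus is represented by a line of its meridional slope. Pairing $\theta(M)$ with the arc of slope $r$ from the puncture to itself gives $SFH(M[r])$ [Za].

**(C3)** Fix a basis $\mu,\lambda$ of $H_1(T)$. We draw the universal cover of $T$ with $\mu$ vertical, $\lambda$ horizontal, and punctures, or *pegs*, at $(\mathbb Z+\frac12)\times\mathbb Z$. The horizontal intervals between pegs are called *gaps*, and are labeled by their midpoints.

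If $H_1(T)$ injects into $H_1(M)$, the summand of $\theta(M)$ in each $\mathrm{Spin}^c$ structure lifts to the plane. We call this lift a *class*. The positions of intersection points record their $\mathrm{Spin}^c$ gradings, and their signs record the mod 2 grading. A bigon covering $k$ pegs changes the Maslov grading by $1-2k$ [HRW2].

**(C4)** Suppose that we perform surgery of slope $p\mu+q\lambda$ on a parallel copy of $\lambda$. Then each closed lifted curve is replaced by $p$ sheared copies, indexed by $e=0,\dots,p-1$. In the $e$-th copy, the row of pegs at height $y$ is translated by $\lfloor q(y+e)/p\rfloor$ [HW]. The overall sign of the shear depends on conventions and will not matter.

Let $a$ be an arc joining two pegs. Its *figure eight* runs along $a$ and back, encircling the endpoints in opposite senses. The curve that encircles them in the same sense is an *oval*. Two figure eights pair to $4$ if their arcs are equal. Otherwise, for the arcs we consider, each shared endpoint contributes $2$ and each essential crossing contributes $4$.

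Let $8_r$ be the figure eight of a straight arc of slope $r$. A component is *peripheral* if it can be homotoped into a neighborhood of the puncture. It is *vertical* if it can be made disjoint from the line of slope $\mu$.

**Lemma 2.2.** *With untwisted coefficients, the following hold.*

1. *If $T^2\times I$ has two sutures of slope $r$ on its inner boundary, then its curve is $8_r$.*
2. *Every component $\Gamma$ of $\theta(M)$ is closed and nonperipheral. Moreover, $\langle\Gamma,8_r\rangle$ is twice the pairing of $\Gamma$ with the arc of slope $r$.*
3. *If $H_1(T)$ injects and $H_2(M;\mathbb Q)$ is spanned by boundary components, then no component is an oval.*

*Proof.* Twisting the arc of slope $r$ around the puncture does not change the manifold $M[r]$. It makes the pairing with any nonperipheral arc unbounded. Hence every arc in $\theta(M)$ is peripheral.

For (1), take $r=\mu$. The pairings with the lines $\mu$ and $\lambda$ are $0$ and $2$. So there is exactly one nonperipheral component, and it goes around two vertically adjacent pegs. The pairing with the arc $\lambda$ is the link Floer homology of the Hopf link, which has dimension $4$. This leaves no room for extra winding or for peripheral components. The pairing with the arc $\mu$ is $4$ by Lemma 2.1, so the component is not an oval.

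By (1) and (C2), the identity in (2) holds for $\theta(M)$ as a whole. Drawing $8_r$ close to its arc shows that each component satisfies the corresponding inequality $\le$. The inequality is strict for a peripheral component. This proves (2).

In (3), $c_1$ vanishes on $H_2$ of any filling, so Maslov gradings are integers. A line separating the two pegs cuts an oval into two bigons. These run in opposite directions, and each covers one peg. This contradicts (C3). ∎

The curve of the exterior $E$ of the figure-eight knot consists of a longitudinal line and a meridional figure eight [HRW2]. Glue $E$ to $M$ with meridian $r$ and longitude $r'$. Lemma 2.2(1), applied with a generic cycle in $M$, gives
$$\rho(M[r])=\rho(M\cup E)-\rho(M(r')).\tag{2.1}$$

## 3. Two building blocks

### 3.1. An asymmetric curve

Let $Q$ be a sphere with four boundary circles $b_1,\dots,b_4$. Choose an arc from $b_1$ to $b_2$ and an arc from $b_3$ to $b_4$ which cross exactly once. Let $P_0$ be a regular neighborhood of $b_1\cup b_2$ and the first arc. Let $P_1'$ be a regular neighborhood of $b_3\cup b_4$ and the second arc. Their complements $P_0'$ and $P_1$ are also pairs of pants.

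Form $N$ from $Q\times[0,1]$ by gluing $P_1\times1$ to $P_0\times0$, using an orientation preserving map $P_1\to P_0$ which exchanges $b_1$ and $b_2$. Let $P\subset N$ be the resulting pair of pants, and $g$ its third boundary curve.

The annuli over $b_1$ and $b_2$ form a torus $T$, and we set $\mu=b_1$. The other boundary component has genus two. We give it the sutures $g,b_3,b_4$, with $P_1'\times 1\subset R_+$. Write $\overline N$ for $N$ with its sutures reversed.

The group $H_1(N)$ is free abelian on $\mu$, $b_3$ and a class dual to $P$, and $[g]=\pm2\mu$. Since $\lambda$ meets $P$ twice, $H_1(T)$ injects. Since $\chi(N)=-1$, the class $[T]$ spans $H_2(N;\mathbb Q)$.

Consider the arc joining two pegs at vertical distance two which passes to the right of the peg between them. Let $A_R$ be its figure eight. Rotation by $\pi$ takes $A_R$ to the analogous curve $A_L$.

**Proposition 3.1.** *The curve $\theta(N)$ has three classes. Two are copies of $8_\mu$, and the third is $A_R$ or $A_L$. The curve $\theta(\overline N)$ is its rotation by $\pi$.*

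*Proof.* The manifold $N(\mu)$ is a handlebody in which the suture $g$ bounds a disk. Hence $SFH(N(\mu))=0$, and every component is vertical. We compute $SFH(N[\mu])$ by applying Lemma 2.1(2) to $P$. We write homology classes multiplicatively.

One orientation of $P$ gives the product $Q\times I$ with extra pairs of sutures along $\mu$ and along $g$. This has four generators and Euler characteristic $(1-\mu)(1-\mu^2)$.

The other orientation gives $Q\times I$ with $R_+=(P_0\times0)\cup(P_1'\times1)$, together with an extra pair of sutures along $\mu$. Before that pair is added, the manifold is built from $R_+\times I$ with two handles. There is a 1-handle $e$ over the crossing of the two arcs, and a 2-handle for their complement in $Q$. The attaching word is
$$b_1\,eb_3e^{-1}\,b_2\,eb_4e^{-1}.$$
It passes over $e$ four times. Its Fox derivative is $\pm(1-\mu)(1+\mu b_3)$, so none of the four generators cancel.

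Altogether,
$$\chi(SFH(N[\mu]))=(1-\mu)\bigl[(1-\mu^2)+u_1(1-\mu)+u_2(1-\mu)\bigr],\tag{3.1}$$
and there are exactly twelve generators. Here $1,u_1,u_2$ are signed monomials lying in distinct cosets of $H_1(T)$.

Each class lies along one column of pegs. On each side of the column, its generators are joined in pairs of opposite parity.

Two of the classes have generators with multiplicities $1,2,1$. As circles around pegs are excluded, each of these classes is $8_\mu$.

The remaining class has generators at heights $0,1,2,3$, with signs $+,-,-,+$. On each side the pairing is $(01)(23)$ or $(02)(13)$. Using the same pairing on both sides produces circles or ovals, which Lemma 2.2 excludes. So this class is $A_R$ or $A_L$.

The same argument applies to $\overline N$. The curves $A_R$ and $A_L$ are distinguished by the gaps that they cross, that is, by the gradings on $SFH(N[\lambda])$. Reversing the sutures negates these gradings. ∎

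### 3.2. A curve on a convex surface

Consider a standard neighborhood of the Legendrian unknot with $tb=-1$ in the standard contact $S^3$. Its boundary has two dividing curves of slope $-1$. A ruling curve $c$ of slope $+1$ meets each of them twice. So $c$ has twisting $-2$ relative to the torus, and is itself an unknot with $tb=-1$.

Attach a contact 1-handle away from $c$, with one foot on each dividing curve. The new boundary $\Sigma$ is a convex surface of genus two. Its dividing set is a single curve $\gamma$, which splits $\Sigma$ into punctured tori $F_+$ and $F_-$.

The two feet lie on a common rectangle cut out by $c$ and the old dividing curves. Joining them inside this rectangle and over the handle gives a nonseparating curve $c_0\subset\Sigma$ disjoint from $c\cup\gamma$.

Give $\Sigma\times[-1,1]$ the sutures $\gamma\times\{\pm1\}$. Up to simultaneous reversal, they can be oriented in two ways:

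- $Y_+$ has $R_+=(F_+\times1)\cup(F_-\times-1)$, as for an invariant contact structure.
- $Y_-$ has $R_+=F_+\times\{\pm1\}$.

Let $X_\pm$ be the exterior of $c\times0$ in $Y_\pm$. We take $\mu$ to be the meridian of $c$ and $\lambda$ its surface framing. The hypotheses of Lemma 2.2(3) hold.

Let $8^+$ be the figure eight of the straight arc from $(-\frac12,-1)$ to $(\frac12,1)$. Let $8^-$ be that of the straight arc from $(\frac12,-1)$ to $(-\frac12,1)$.

**Proposition 3.2.** *Every component of $\theta(X_-)$ is vertical. One class of $\theta(X_+)$ is $8^+\cup8^-$, and all of its other components are vertical.*

*Proof.* In $Y_-$ the surface $R_+$ is homologous to the annulus $\gamma\times[-1,1]$. Hence $SFH(Y_-)=0$, which proves the first claim.

Decomposing $Y_+$ along product annuli leaves product pieces and a solid torus with four longitudinal sutures. The core of this solid torus is the null-homologous curve $\gamma$. Thus $SFH(Y_+)$ has dimension two and lies in a single $\mathrm{Spin}^c$ structure.

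Pull $\theta(X_+)$ tight, so that it consists of straight segments between pegs. It then has exactly four nonvertical segments, and they all cross the same vertical line. They therefore have integer slopes $y_1,\dots,y_4$.

*Step 1: the slopes are large.* Contact $(+1)$-surgery on $c\subset S^3$ gives the tight $S^1\times S^2$, whose contact invariant is nonzero [LS]. By [HKM], the same surgery in an invariant neighborhood of $\Sigma$ also has nonzero invariant. That invariant lies in the image of the first map in the exact triangle
$$SFH(-Y_+)\to SFH(-X_+(\lambda-\mu))\to SFH(-X_+(\lambda-2\mu)).$$
Since $\dim SFH(Y_+)=2$, it follows that
$$\dim SFH(X_+(\lambda-2\mu))\le\dim SFH(X_+(\lambda-\mu)).$$
In terms of curves, this says that $\sum_i(|y_i+2|-|y_i+1|)\le0$. So at least two of the $y_i$ are at most $-2$. Reflection in $\Sigma\times0$ shows that the other two are at least $2$.

*Step 2: the class is short.* In $X_+(\lambda)$, the curves $c\times\{\pm1\}$ bound disjoint disks. Each disk meets the sutures four times and the core of the filling once.

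Each of the four decompositions along these disks gives $T^2\times I$. To find its sutures, ignore the contact 1-handle for a moment. Each boundary component is then a sphere with one suture. Restoring the handle gives a torus with two essential sutures disjoint from $c_0$, and hence parallel to $c_0$.

Each decomposition therefore contributes dimensions $1,2,1$ in three distinct $\mathrm{Spin}^c$ structures. Consider the horizontal lines at half-integer heights. A class of $\theta(X_+)$ meets at most two of them, these two are consecutive, and it meets each at most four times.

*Step 3: identifying the components.* The four segments already account for at least eight such intersections. So their slopes are exactly $2,2,-2,-2$, they span the same rows, and their class contains no other segments. The class thus has two components, each running back and forth between two pegs.

Suppose that such a component winds $k$ and $l$ times around its two pegs. It crosses $2|k|+2|l|+2$ gaps. Its pairing with $8_\lambda$ is at most $12$, as one sees by drawing the loops of $8_\lambda$ outside the windings. By Lemma 2.2(2), $|k|=|l|=1$. By Lemma 2.2(3), the component is a figure eight. ∎

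## 4. An alternating sum of partial conjugates

Remove neighborhoods of $c\times\{\pm\frac12\}$ from $\Sigma\times[-1,1]$. Attach a copy of $N$ to each new torus, matching $\mu$ with the meridian and $\lambda$ with the surface framing. Then perform surgery of slope $s$ on $c\times\{-\frac14\}$. Call the result $M_s$.

This manifold has four sutured boundary components. For $\sigma\in\{\pm1\}^4$, let $M_s^\sigma$ be obtained by reversing the sutures on the components with $\sigma_i=-1$. Set
$$D(M_s)=\sum_\sigma\sigma_1\sigma_2\sigma_3\sigma_4\dim SFH(M_s^\sigma).$$
Let $M_s^\tau$ be the result of regluing along $\Sigma\times0$ by the hyperelliptic involution $h$.

**Proposition 4.1.** *We have $D(M_s^\tau)=-D(M_s)$, and*
$$D(M_{\mu+\lambda})+D(M_{\mu+2\lambda})-D(M_{2\mu+3\lambda})=\pm8.$$

Choose a solid torus around $c\times 0$ containing all three parallel copies of $c$. Let $W$ be this solid torus with the two copies of $N$ inserted, but without the surgery. Thus $W$ is the union of two copies of $N$ or $\overline N$ with the product of a pair of pants and a circle, whose fiber is $\lambda$.

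We say that $W$ is *mixed* if one copy contributes $A_R$ and the other contributes $A_L$. By Proposition 3.1, this depends only on the product of the two relevant signs. The hypotheses of Lemma 2.2(3) hold for $W$.

**Lemma 4.2.** *All but one of the classes of $\theta(W)$ lie along at most two consecutive rows. The remaining class $\Theta$ occupies rows $-1,0,1$, and meets the middle row only in the gap $(0,0)$.*

*If $W$ is mixed, then $\Theta=8^+\cup8^-$. Otherwise $\Theta$ has four strands, which turn around the pegs with $x\in\{-\frac32,-\frac12\}$ in both outer rows, or around those with $x\in\{\frac12,\frac32\}$ in both outer rows.*

*Proof.* A product annulus splits $W[\lambda]$ into the two pieces with sutures $\lambda$. So $SFH(W[\lambda])$ is the tensor product of their homologies.

A class of $\theta(W)$ is specified by a class from each factor and a vertical offset. Its generators are pairs of generators lying in the same row, and their horizontal positions add. Three rows occur only when the two curves of type $A$ have offset zero.

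Place the two middle generators of each curve of type $A$ at $x=0$. In either outer row, the generators of $A_R$ are at $x=-1,0$, and those of $A_L$ are at $x=0,1$. So $\Theta$ has four middle generators at $x=0$. In both outer rows its generators are at
$$(-2,-1,-1,0),\qquad(-1,0,0,1),\qquad\text{or}\qquad(0,1,1,2).$$

An arc of a reduced curve that returns to the same row must join different gaps. Hence four strands run from the bottom row to the top row. In each outer row, each extreme generator is joined to a generator in the adjacent gap. This proves the claim when $W$ is not mixed.

In the mixed case we count intersections with vertical lines. The filling $W(\mu)$ is obtained by gluing the two pieces directly, matching their $\mu$-slopes. Its homology is computed by pairing their curves.

The pair of curves of type $A$ is the only pair for which five consecutive offsets occur, and both extreme offsets contribute to the pairing. So $\Theta$ corresponds to translates of these curves at equal heights. Such translates meet only when they lie in the same column. They then pair to $4$, whether or not they have the same type.

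Thus all four strands of $\Theta$ cross the line $x=0$ essentially. Since ovals are excluded, $\Theta=8^+\cup8^-$. ∎

*Proof of Proposition 4.1.* The involution $h$ preserves $\gamma$ and each of its sides, and it reverses $c$. So $h\times\mathrm{id}$ acts by $-1$ on the torus around $c\times\frac12$. Mutation therefore amounts to regluing one copy of $N$ by $-1$, which rotates its curve by $\pi$. By Proposition 3.1, this has the same effect on dimensions as reversing the sutures of that copy. The first claim follows.

For the second claim, fix $\sigma$. We form the indicated combination of three pairings with $\theta(X_\pm)$, using (C4).

A class of $\theta(W)$ with at most two rows contributes zero. Indeed, its two shears for $2\mu+3\lambda$ are exactly its shears for $\mu+\lambda$ and $\mu+2\lambda$.

Let $\Theta_{ij}$ be obtained from $\Theta$ by moving the bottom row left by $i$ and the top row right by $j$. We must sum
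$$\delta(\Gamma)=\langle\Theta_{11},\Gamma\rangle+\langle\Theta_{22},\Gamma\rangle-\langle\Theta_{12},\Gamma\rangle-\langle\Theta_{21},\Gamma\rangle$$
over all lifts $\Gamma$ of components of $\theta(X_\pm)$.

Suppose first that $\Gamma$ avoids the gap $(0,0)$. Then no bigon between $\Gamma$ and $\Theta_{ij}$ crosses the middle row. The pairing is the sum of a function of $i$ and a function of $j$, so $\delta(\Gamma)=0$.

Now suppose that $\Gamma$ passes through this gap. If $\Gamma$ lies in a half-plane, its pairing with $\Theta_{ij}$ depends only on the essential arcs of $\Theta_{ij}$ in that half-plane. If these arcs are independent of $i$ or of $j$, then $\delta(\Gamma)=0$. This applies in the following cases.

- $\Gamma$ is a translate of $8^\pm$ whose top or bottom row is row $0$. Use the half-plane $y<\frac12$ or $y>-\frac12$. By Proposition 3.2, every remaining $\Gamma$ lies in the strip $-1<x<1$.
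- $W$ is not mixed. Then either all bottom pegs of the $\Theta_{ij}$ have $x\le-\frac32$, or all top pegs have $x\ge\frac32$. Use $x>-1$ or $x<1$, respectively.
- $W$ is mixed and $\Gamma$ is vertical. The line $x=0$ separates the top half of $\Theta_{ij}$ from its bottom half. Use whichever of $x>0$ and $x<0$ contains $\Gamma$.

It remains to consider mixed $W$, paired with $X_+$, and $\Gamma=8^\pm$.

The shears of the component $8^+\subset\Theta$ have top peg at $x\geq\frac32$, so they contribute zero as before. The shear of $8^-\subset\Theta$ is the figure eight of an arc from $(\frac12-i,-1)$ through the origin to $(j-\frac12,1)$.

This arc always crosses the arc of $8^-$ once, so $\delta(8^-)=0$. It equals the arc of $8^+$ when $(i,j)=(1,1)$, and crosses it once when $(i,j)=(2,2)$. In the other two cases it shares exactly one endpoint with it. Hence
$$\delta(8^+)=4+4-2-2=4.$$

By (C2), the combination of dimensions of $SFH$ is $2$ when $W$ is mixed and is glued to $X_+$, and is $0$ otherwise. Exactly four sign vectors give the first case, and they all have the same product. ∎

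## 5. The double

Let $\Lambda=\mathbb K[t^{\pm1}]$, and let $\mathcal C$ be a finitely generated free complex over $\Lambda$. Write $\operatorname{rk}\mathcal C$ for the rank of its homology, and $\operatorname{len}\mathcal C$ for the dimension of the torsion submodule. For $x\in\mathbb K^\times$ and $j\ge1$, set
$$d_{x,j}(\mathcal C)=\operatorname{rk}\mathcal C+2\,\#\{\text{summands }\Lambda/(t-x)^a\text{ of }H_*(\mathcal C)\text{ with }a\ge j\}.$$

By the Künneth formula, $d_{x,j}$ is multiplicative under tensor products. The homology at $t=x$ has dimension $d_{x,1}$. Furthermore,
$$2\operatorname{len}\mathcal C=\sum_{x,j}\bigl(d_{x,j}(\mathcal C)-\operatorname{rk}\mathcal C\bigr).\tag{5.1}$$

Let $G=N\cup_T-N$. We twist its complex by an arc with coefficient $t$ joining the two boundary components.

Up to simultaneous reversal, the sutures of $G$ can be oriented in two ways. Let $G_+$ be the choice for which the two curves of type $A$ coincide in the pairing. Let $G_-$ be the other choice, which pairs $A_R$ with $A_L$.

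**Proposition 5.1.** *Both complexes have rank $36$. The difference $d_{x,j}(G_+)-d_{x,j}(G_-)$ equals $4$ if $(x,j)=(1,1)$, and equals $0$ or $2$ otherwise.*

*Proof.* *Step 1: a lower bound.* The torsion of $N$ is the expression in brackets in (3.1). The torsion of $G$ is a product of two such expressions.

The nine resulting terms lie in distinct cosets of $H_1(T)$. Up to a unit, each is $(1-\mu^a)(1-\mu^b)$ with $a,b\in\{1,2\}$, so the absolute values of its coefficients sum to $4$. Hence both ranks are at least $36$.

*Step 2: the value $t=1$.* Any pair of components involving $8_\mu$ pairs to $8$, and so does the pair $A_R,A_L$. The pairing of $A_R$ with itself is $16$, because its arc crosses each of its translates by $\pm\mu$. By (C2),
$$d_{1,1}(G_-)=36,\qquad d_{1,1}(G_+)=40.$$

*Step 3: values $x\neq1$.* Route the twisting arc through the ball that is removed in the pairing theorem. This gives a twisted structure $\theta(N;t)$ on each side.

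Every filling of $N$ then contains a sphere with flux $x$, and so has zero homology. Hence all components of $\theta(N;x)$ are peripheral.

The graded group $SFH(N[\mu])$ is unaffected by twisting, because we computed it by decomposing to handlebodies. A peripheral component contributes equally to the vertical arcs just above and below its peg. So there are exactly six components, each of multiplicity one, located at the endpoints of the three arcs in Proposition 3.1.

Two such components pair to at most $2$. Therefore $d_{x,1}(G_\pm)\le36$.

*Step 4: the derivative at $t=1$.* It remains to show that the homology of $G_+$ has a summand $\Lambda/(t-1)$. Equivalently, the derivative of the differential at $t=1$ must act nontrivially on homology.

Let $A$ be the component of type $A$. The corresponding summand of the untwisted pairing is $H_*\operatorname{Mor}(A,A)$. Differentiating the two twisted type D structures gives endomorphisms $\kappa_0,\kappa_1$ of $A$. The derivative of the differential is then
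$$f\longmapsto\kappa_1f+f\kappa_0 .$$

Pairing $A$ with the line $\lambda$ gives a sum $V\oplus V'$ of two-dimensional spaces, one for each strip between the rows of $A$. This pairing computes a summand for $N(\lambda)$ with a ball removed. The twisted complex has a tensor factor $\Lambda\xrightarrow{1+t}\Lambda$. So each $\kappa_i$ acts on both $V$ and $V'$ by a nonzero map of square zero.

The curves $A$ and $A+\mu$ have one strip in common. In it, each strand of one crosses each strand of the other. Each of the four crossings forms exactly one triangle with the horizontal line. There are no other triangles, since outside this strip the two curves do not meet a common horizontal line.

After possibly exchanging $V$ and $V'$, the four crossings therefore induce the four elementary matrices $V\to V'$. So we may choose $f$ whose action on $V$ has image in $\ker\kappa_1$ and is nonzero on $\operatorname{im}\kappa_0$. Then $\kappa_1f+f\kappa_0$ acts nontrivially on $V$, and so is nonzero. ∎

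## 6. Closing up

### 6.1. Torsion from generic ranks

Let $X$ have sutured boundary and an additional boundary torus. Twist $X(\mu)$ by a generic cycle in $X$, together with the core of the filling with coefficient $t$. Write $\operatorname{len}X(\mu)$ for the torsion length of the resulting complex.

Let $Z_p$ be the Seifert fibered space over the disk with fiber $\lambda$ and two singular fibers of slopes $p\mu\pm\lambda$.

**Lemma 6.1.** *For all sufficiently large $p$,*
$$2\operatorname{len}X(\mu)=\rho\bigl(X(p\mu+\lambda)\bigr)+\rho\bigl(X((p+1)\mu-\lambda)\bigr)+\rho(X\cup Z_p)-\rho(X\cup Z_{p+1}).$$

*Proof.* Let $\theta$ be the curve of $X$, twisted by the generic cycle. Loops in $X$ rationally generate the first homology of all four manifolds. So pairing with $\theta$ computes twice each term on the right.

Let $L$ be the total dimension of the local systems on those components of $\theta$ which are straight vertical lines. Let $\theta'$ consist of the other components.

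Pair $\theta$ with a vertical line of monodromy $t$. The part $\theta'$ gives a free module. A vertical line with monodromy $\phi$ gives the cokernel of $t-\phi$. Hence $L=2\operatorname{len}X(\mu)$.

We encode a curve that moves monotonically upward by a cyclic word, recording its horizontal displacement from each row to the next. The two fillings have the words $0^{p-1}(+1)$ and $0^p(-1)$. By (C4), the curve of $Z_p$ consists of the word $0^p$ and the words $0^i(+1)0^j(-1)$ with $i+j=p-2$.

The vertical lines of $\theta$ pair to $L$ with each filling. They pair trivially with $Z_p$ and $Z_{p+1}$. Indeed, they can be made disjoint from these curves. Their eigenvalues are not roots of unity, since the generic cycle includes a copy of $\lambda$ with an independent transcendental coefficient. It remains to show that $\theta'$ contributes zero.

The punctured plane retracts onto a graph with a vertex for each strip and an edge for each gap. The minimal intersection number of two curves counts their maximal common subpaths, possibly of length zero, across which they change sides.

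The vertical subpaths of $\theta'$ have bounded length. So no common subpath of $\theta'$ and a monotone curve contains a long block of zeros. Consequently there are constants $a,b_+,b_-$ with the following properties.

- Lengthening a long block of zeros by one adds $a$ to the pairing with $\theta'$.
- Suppose that a word has length $l$, contains $n_\pm$ letters $\pm1$, and has only long blocks of zeros. Then it pairs to $al+b_+n_++b_-n_-$.

The two fillings together contribute $a(2p+1)+b_++b_-$.

To pass from $Z_p$ to $Z_{p+1}$, lengthen the longest block in each of the $p$ words. Then add one word of length $p+1$ whose two blocks have nearly equal length. This also adds $a(2p+1)+b_++b_-$. ∎

### 6.2. Recovering the alternating sum

Let $M$ be a connected sutured manifold with two distinguished boundary components $B$ and $B'$. Assume that each has genus two and a single separating suture. Fix an arc joining them. Write $M^{\sigma\sigma'}$ for the partial conjugates along $B$ and $B'$.

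A *closure* of $M$ is obtained by attaching a manifold along $B\cup B'$, and then replacing a neighborhood of a knot which meets $M$ in the given arc. We require all new boundary components to be tori with two sutures.

**Proposition 6.2.** *There are finitely many closures $M_i$ and rational numbers $a_i$ such that*
$$\sum_{\sigma,\sigma'}\sigma\sigma'\rho(M^{\sigma\sigma'})=\sum_ia_i\,\rho(M_i).$$
*For any finite collection of manifolds $M$, the same attached pieces and coefficients may be used.*

*Proof.* Let $N^\natural$ be obtained from $N$ by identifying the suture annuli at $b_3$ and $b_4$, so that $R_+$ and $R_-$ become punctured tori. By Lemma 2.1(1), replacing $N$ by $N^\natural$ does not change any of the homology groups above. We make this replacement in $G$.

For $k=1,2$, glue $M$ and $k$ copies of $G_+$ in a cycle along their genus two boundary components. At each of the $k+1$ junctions, match the sutures and glue $R_+$ to $R_-$. Then drill out the common suture, and give the new torus two sutures with the surface framing. Call the result $U_k^+$. Define $U_k^-$ in the same way, after first reversing the suture of $B$.

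Let $C$ be a knot which extends the given arc and runs once around the cycle. Twist $U_k^\pm$ by a generic cycle and by $C$ with coefficient $t$. After rescaling $t$, the flux through each junction is $t$.

*Step 1: decomposing at the junctions.* Each junction contains two punctured tori, which we orient so that their boundaries are parallel. Their difference is homologous, modulo the boundary, to the torus $T$ in an adjacent copy of $G$.

The adjunction inequality gives $\langle c_1(\mathfrak s),T\rangle=0$ on the support of the homology. (The proof of [OS1, Theorem 7.1] produces a diagram with no generators in the other structures, so it applies with sutures and local systems.) The two punctured tori therefore define the same grading.

By Lemma 2.1(2), the twisted complex of $U_k^\pm$ splits as a sum over one sign at each junction. Each summand is the tensor product of the complexes of the corresponding partial conjugates of the pieces. At each junction one suture is also tripled, which contributes a factor of dimension two.

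*Step 2: summing over signs.* Fix $(x,j)$ and write $\Delta=d_{x,j}(G_+)-d_{x,j}(G_-)$. The $2\times2$ matrix of values of $d_{x,j}$ on the partial conjugates of $G$ has eigenvector $(1,-1)$ with eigenvalue $\Delta$. Multiplicativity therefore gives
$$d_{x,j}(U_k^+)-d_{x,j}(U_k^-)=2^{k+1}\Delta^k\sum_{\sigma,\sigma'}\sigma\sigma'\,d_{x,j}(M^{\sigma\sigma'}).$$
The same calculation shows that $U_k^+$ and $U_k^-$ have equal rank.

*Step 3: isolating $t=1$.* By Proposition 5.1, the number $\Delta(\Delta-2)/8$ equals $1$ when $(x,j)=(1,1)$, and vanishes otherwise. Set $\ell_k=\operatorname{len}U_k^+-\operatorname{len}U_k^-$. Equation (5.1) gives
$$\frac{\ell_2}{32}-\frac{\ell_1}{8}=\sum_{\sigma,\sigma'}\sigma\sigma'\,d_{1,1}(M^{\sigma\sigma'}).$$

At $t=1$ there is no flux through $B$ or $B'$, so the local system on $M$ is that of a generic absolute cycle. Hence $d_{1,1}(M^{\sigma\sigma'})=\rho(M^{\sigma\sigma'})$.

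Finally, apply Lemma 6.1 to the exterior of $C$ in each $U_k^\pm$. Only the lower bound on $p$ depends on $M$. ∎

## 7. Knots in the three-sphere

**Proposition 7.1.** *There is a pair $(Y,K)$, with a torus as in Theorem 1.2, such that $\rho(Y,K)\ne\rho(Y^\tau,K^\tau)$.*

*Proof.* By Proposition 4.1, we may choose $s$ with $D(M_s)\neq D(M_s^\tau)$. Replace both copies of $N$ in $M_s$ by $N^\natural$. Drill out $c_0\times0$, and give the new torus two sutures with the surface framing. Call the result $M$.

We may assume that $h$ preserves $c_0$. Then $M^\tau$ is obtained by regluing along the twice-punctured torus $\Sigma\setminus\nu(c_0)$.

Decompose $M$ along the annulus $c_0\times[0,1]$ and along the two product annuli in the copies of $N^\natural$. The result is $M_s$ with four extra parallel sutures.

The boundary components span $H_2(M_s;\mathbb Q)$. This follows from Mayer–Vietoris, since $H_1(T)$ injects into $H_1(N)$ and the surgery slope is homologically nontrivial. By Lemma 2.1,
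$$\rho(M^\sigma)=4\dim SFH(M_s^\sigma),$$
and the same holds for the mutant.

Apply Proposition 6.2 to the two genus two boundary components above $\Sigma\times0$, using an arc on that side. Then apply it to the two components below. Each time, use the same closing data for all of the manifolds involved and for their mutants.

This expresses $4D(M_s)$ as a linear combination of numbers $\rho(M_i)$. It expresses $4D(M_s^\tau)$ as the same combination of the numbers $\rho(M_i^\tau)$. By (2.1), we may assume that the only boundary component of each $M_i$ is the torus around $c_0$.

Hence $\rho(M_i)\neq\rho(M_i^\tau)$ for some $i$. Fill $M_i$ along the slope of its sutures, and let $K$ be the core. The twice-punctured torus closes up to a torus which meets $K$ twice. This torus separates, since every attachment was made on one side of it. The map $h$ extends to an elliptic involution which exchanges the two points. ∎

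*Proof of Theorem 1.2.* Each side of the torus is obtained from a solid torus by integral surgery on a link. So we may present $Y$ as surgery on a framed link $C_1\cup\dots\cup C_k\subset S^3$, with $k\geq1$, in such a way that the torus is a Heegaard torus of $S^3$ disjoint from the link. We regard $K$ as a knot in the complement of the link.

Let $C_i'$ be a framed pushoff of $C_i$, and let $\mathcal A_i$ be the thin annulus between them. Let $L_i$ be the $(2,1)$-cable of a small meridian of $C_i'$.

Join each $L_i$ to $K$ by a band on its own side of the Heegaard torus. Choose the bands to avoid the annuli and the disks bounded by these meridians. Call the resulting knot $K'$.

Now perform surgery with slope $\mu+n\lambda$ on each $C_i$ and slope $\mu-n\lambda$ on each $C_i'$. This is an $n$-fold annulus twist along each $\mathcal A_i$ [Os]. The ambient manifold is again $S^3$, with the same Heegaard torus. Let $K_n$ be the image of $K'$.

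Let $K_n^\tau$ be obtained from $K_n$ by regluing along the Heegaard torus by the elliptic involution. Take one of the two solid tori, together with a neighborhood of the arc of $K_n$ in the other. This is a genus two handlebody containing $K_n$. The elliptic involution extends over the tube as the hyperelliptic involution of its boundary. Thus $K_n^\tau$ is a genus two mutant of $K_n$.

Let $(Y',K')$ be the result of surgery with slope $\lambda$ on all $2k$ curves. After the surgery on $C_i$, the curve $C_i'$ is a $0$-framed unknot, and it lies in a ball with $L_i$. Hence
$$(Y',K')=(Y,K)\,\#^k\,(S^1\times S^2,L),$$
where $L$ is the $(2,1)$-cable of $S^1\times\mathrm{pt}$.

The exterior of $L$ is the twisted $I$-bundle over the Klein bottle. It is taut and has $H_2=0$, so $\rho(S^1\times S^2,L)>0$. By Lemma 2.1(1),
$$\rho(Y',K')=c\,\rho(Y,K),\qquad c=\rho(S^1\times S^2,L)^k .$$

There is an exact triangle relating the filling $\mu$, the filling $\mu\pm n\lambda$, and the filling $\lambda$ twisted along its core with coefficients in $\mathbb F[t]/(t^n-1)$ [OS1, Section 9], [HM]. Its proof is local to the filling, so it holds in the presence of $K'$ and of other local systems.

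Apply this triangle to the $2k$ curves in turn. At each step the term with slope $\mu$ has dimension $O(n^{2k-1})$. This gives
$$\dim\widehat{HFK}(K_n)=\dim\widehat{HFK}\bigl(Y',K';\mathbb F[(\mathbb Z/n)^{2k}]\bigr)+O(n^{2k-1}).$$

Since $n$ is odd, the group ring splits over $\mathbb K$ into $n^{2k}$ characters. The $2k$ cores generate $H_1(Y')$. So the twisted homology has dimension $\rho(Y',K')$ away from a fixed hypersurface in $(\mathbb K^\times)^{2k}$, and has bounded dimension on that hypersurface. The hypersurface contains only $O(n^{2k-1})$ of the characters.

This proves the first formula. Regluing along the torus commutes with all of the surgeries, so the same argument proves the second. ∎

*Proof of Theorem 1.1.* Apply Theorem 1.2 to the pair from Proposition 7.1, and take $n$ large. Exchange the two knots if necessary. ∎

*Proof of Corollary 1.3.* The manifold $S^3_{+1}(K\#4_1)$ is obtained by gluing the exterior of $K$ to $E$, matching their meridians. As in (2.1), Lemma 2.2(1) and the pairing theorem give
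$$\dim\widehat{HF}\bigl(S^3_{+1}(K\#4_1)\bigr)=\dim\widehat{HF}\bigl(S^3_{+1}(K)\bigr)+2\dim\widehat{HFK}(K).$$
Take $K$ as in Theorem 1.1. The mutation surface lies in the exterior of $K$, and hence in both closed manifolds. Mutation must change the dimension for at least one of them. ∎
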